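\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}_n}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\KL}{\mathcal{D}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\hp}{\hat{\phi}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip\noindent}

\title{Sharp Rates of Convergence of Shallow Networks to Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a random one-hidden-layer network on the sphere approaches its Gaussian limit in the functional 2-Wasserstein distance. Klukowski proved the rate $n^{-1/2}$ in the width $n$ for centred polynomial activations and conjectured that it is sharp. We show that with random signs as outer weights the true order is $n^{-1}$, and that the same holds for erf, tanh and every other centred smooth activation. This follows from an upper bound valid for all square-integrable activations, which we match from below whenever the spectrum decays regularly. For ReLU we find the distance up to absolute constants, simultaneously for all widths and input dimensions $d$. At fixed $d$ it is $n^{-\min(\frac12,\frac{3}{2(d-1)})}$ for random signs and $n^{-\min(1,\frac{3}{2(d-1)})}$ for Gaussian weights.
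\end{abstract}

\section{Introduction}

The object of this paper is the random network of width $n$
\[
\PP(x)=\tfrac1{\sqrt n}\sum_{i=1}^n s_i\,\phi\Big(\tfrac{w_i\cdot x}{\sqrt d}\Big),\qquad x\in\sqrt d\,S^{d-1},\quad d\ge2 .
\]
All weights are independent. The inner weights $w_i$ are uniform on $\sqrt d\,S^{d-1}$, and the outer weights $s_i$ are copies of a variable $s$ with $\E s=0$ and $\E s^2=1$. We write $\GG$ for the centred Gaussian process with the same covariance as $\PP$.

The convergence of $\PP$ to $\GG$ goes back to Neal~\cite{Neal}, and the first rates in a function space are due to Eldan, Mikulincer and Schramm~\cite{EMS}. Our starting point is the work of Klukowski~\cite{Kl}. He bounded the 2-Wasserstein distance by $O(n^{-1/2})$ for centred polynomial activations, by $O(n^{-3/(2(2d-1))})$ for ReLU, and by $n^{-1/2}$ times a power of $\log n$ for erf. He conjectured that the first bound is sharp, and asked about non-polynomial activations and about $p$-Wasserstein distances. Later functional bounds for networks with Gaussian weights reach $n^{-1/2}$ in a weaker metric~\cite{CMSV}, $n^{-1/8}$ for deep networks~\cite{FHMNP}, and $n^{-1/2}$ in the uniform norm for polynomial activations~\cite{WAG}. The rate $n^{-1}$ is known for Gaussian weights at finitely many inputs~\cite{Tre,CP}.

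The strongest earlier bounds we know of come from the recent central limit theorems of Fang, Su, Wang and Wang~\cite{FSWW} and Ruan~\cite{Ruan}. In the notation introduced below they give
\begin{equation}\label{eq_known}
\WW_2(\PP,\GG)^2\lesssim\sum_l\min\big(\hp_l^2,\ \E s^4\,\|\phi\|^2D_l/n\big),
\end{equation}
which means the rate $n^{-3/(2(d+2))}$ for ReLU. Ruan's coupling controls each coordinate separately, so it can also be applied after rescaling the coordinates. At fixed $d$ this recovers the case $p=2$ of our Theorem~\ref{thm_first} up to a logarithm, and with no loss for smooth activations or for ReLU with $d\ne4$. Theorem~\ref{thm_first} should therefore be seen as a refinement. These bounds cannot go below $n^{-1/2}$. Our main contributions are the second-order bound of Theorem~\ref{thm_second} and the matching lower bounds.

Several tools are borrowed. The harmonic decomposition and the Stein kernel are those of~\cite{Kl}. Estimating a score by a Stein kernel and integrating along the Ornstein--Uhlenbeck flow is the method of~\cite{OV,NPS,LNP}. Coupling one block of coordinates at a time is the device behind Talagrand's inequality~\cite{Tal}. That vanishing third moments accelerate convergence in a fixed finite dimension is well known; see~\cite{Bob,BCG,Fathi}. The difficulty here is to keep this gain, with no logarithmic loss, for a number of coordinates proportional to $n$.

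\textbf{Organization:} Notation and a summary of the results complete this section. Section~\ref{sec_dec} passes from functions to coefficients. Sections~\ref{sec_first} and~\ref{sec_second} prove the upper bounds, and Section~\ref{sec_lower} the lower bounds. Section~\ref{sec_examples} applies them to smooth activations and ReLU. Facts about spherical harmonics and about transport are collected in Appendices~\ref{apdx_sph} and~\ref{apdx_tr}.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, $\|X\|_p=(\E|X|^p)^{1/p}$, and $\bs=(s_i)_i$. Integrals over spheres use the uniform probability measure. For random functions,
\[
\WW_p(f,g)^p=\inf_{\text{couplings}}\E\Big(\int|f-g|^2\Big)^{p/2}.
\]
Let $\Sph$ be the unit sphere and $u_i=w_i/\sqrt d\in\Sph$. Fix an orthonormal basis $(Y_a)$ of real spherical harmonics on $\Sph$. The degree of $Y_a$ is called its \emph{level} and is denoted $|a|$. The vector $Y_l$ lists the $D_l$ harmonics of level $l$. We put
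\[
N_l=D_0+\dots+D_l,\qquad \Lambda_l=l(l+d-2),\qquad \beta_l=\tfrac{D_l\Lambda_l}{d-1},
\]
and abbreviate $\Lambda_a=\Lambda_{|a|}$, and similarly for other sequences. At fixed $d$ and for $l\ge1$ we have $D_l\asymp l^{d-2}$, $N_l\asymp l^{d-1}$ and $\beta_l\asymp l^d$. For a set $I$ of levels, $Y_I=(Y_l)_{l\in I}$ and $N_I=\sum_{l\in I}D_l$.

The activation is expanded on $[-\sqrt d,\sqrt d]$ in orthonormal Gegenbauer polynomials, $\phi=\sum_l\hp_lP_l$. We always assume $0<\|\phi\|^2=\sum_l\hp_l^2<\infty$, and call $\phi$ \emph{centred} if $\hp_0=0$. Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ may depend on $d$, $\phi$ and the law of $s$, but never on $n$ or on a level.

\subsection{Overview of results and main ideas}

Our main result, with the hypotheses abbreviated, is the following.

\medskip\noindent\textbf{Theorems~\ref{thm_first}--\ref{thm_lower}} (simplified)\textbf{.} \textit{Let $\phi$ be centred and $\E s^8<\infty$. Put $q=2$ if $\E s^3=0$ or $\phi$ is odd, and $q=1$ otherwise. Then
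\[
\WW_2(\PP,\GG)^2\lesssim\sum_{l}\hp_l^2\,\min\Big(1,\frac{N_l}{n}\Big)^{q}.
\]
The reverse inequality holds when the coefficients $\hp_l$ decay regularly.}
\medskip

At fixed $d$, Theorems~\ref{thm_smooth} and~\ref{thm_relu} give the following exact orders.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
activation & outer weights & order of $\WW_2(\PP,\GG)$\\ \hline
centred and smooth (polynomials, erf, tanh) & $\pm1$ & $n^{-1}$\\
smooth and not odd, $d\ge3$ & $\E s^3\ne0$ & $n^{-1/2}$\\
ReLU & $\pm1$ & $n^{-1/2}+n^{-3/(2(d-1))}$\\
ReLU & Gaussian & $n^{-1}+n^{-3/(2(d-1))}$\\
ReLU, $d=4$ & $\E s^3\neq0$ & $(\log n/n)^{1/2}$
\end{tabular}
\end{center}
The first row disproves the conjecture of~\cite{Kl} for random signs, and the second identifies when it is true. For ReLU, Theorem~\ref{thm_relu} is also uniform in $d$.

The first idea is to add Gaussian noise to different levels at different speeds. This yields one coupling, suitable for all activations, in which a coordinate of level $l$ has squared error $O(N_l/n)$.

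The second idea is to stop this flow early and then couple the levels one at a time. The remaining error is governed by how much the coefficients of the network reveal about the auxiliary field $\sum_is_i^2\delta_{u_i}$. When $\E s^3=0$ the two fields are uncorrelated. Applying the first-order estimate to both at once shows that they are nearly independent, and this squares the error.

\section{Harmonic decomposition}\label{sec_dec}

Write $x=\sqrt d\,v$. The addition formula~\eqref{eq_add} gives
\[
\PP=\sum_l\tfrac{\hp_l}{\sqrt{D_l}}\,\xi_l\cdot Y_l(v),\qquad
\GG=\sum_l\tfrac{\hp_l}{\sqrt{D_l}}\,Z_l\cdot Y_l(v),\qquad
\xi_l=\tfrac1{\sqrt n}\sum_{i=1}^ns_iY_l(u_i),
\]
where the $Z_l$ are independent standard Gaussian vectors. Every coupling of $\PP$ and $\GG$ extends to a coupling of $\xi$ and $Z$, by sampling the missing levels from their conditional laws. Hence
\begin{equation}\label{eq_iso}
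\WW_2(\PP,\GG)^2=\inf_{\text{couplings}}\sum_l\lambda_l\err_l,\qquad \lambda_l=\hp_l^2/D_l,\qquad \err_l=\E|\xi_l-Z_l|^2 .
\end{equation}
No other Gaussian process $\GG'$ does much better than $\GG$. Replacing a coupling of $\PP$ and $\GG'$ by the jointly Gaussian pair with the same mean and covariance shows $\WW_2(\GG,\GG')\le\WW_2(\PP,\GG')$, as in~\cite{Gel}. So our lower bounds hold for every $\GG'$ after division by $2$.

We need the Stein kernel of~\cite{Kl} in a slightly more general form. With $\nabla$ the gradient on $\Sph$ and $|a|,|b|\ge1$, put
\[
\tau_{ab}=\Lambda_a^{-1}\,\nabla Y_a\cdot\nabla Y_b .
\]
By~\eqref{eq_green} and~\eqref{eq_grad},
\begin{equation}\label{eq_tau}
\int\tau_{ab}=\delta_{ab},\qquad\sum_{|a|=l,\ |b|=j}\tau_{ab}(u)^2=\frac{D_l\beta_j}{\Lambda_l}\quad\text{for every }u\in\Sph .
\end{equation}
Let $\psi_1(s)=s$. In Section~\ref{sec_second} we add a second function $\psi_2$ such that $\E\psi_i(s)\psi_j(s)=\delta_{ij}$. An index $a$ then specifies both a harmonic $Y_a$ and a \emph{mark} $\psi_a\in\{\psi_1,\psi_2\}$. Given a sample size $m$, a cutoff $L$, and numbers $r_l\ge0$, $\sigma_l>0$ with $r_l^2+\sigma_l^2=1$, define for $1\le|a|,|b|\le L$
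\begin{equation}\label{eq_F}
F_a=\frac{r_a}{\sqrt m}\sum_{i=1}^m\psi_a(s_i)Y_a(u_i)+\sigma_a\gamma_a,\qquad
U_{ab}=\frac1m\sum_{i=1}^m\psi_a(s_i)\psi_b(s_i)\tau_{ab}(u_i)-\delta_{ab}.
\end{equation}
The $\gamma_a$ are independent standard Gaussians, independent of the weights. Note that $\E F_a^2=1$ and that $U$ is an average of $m$ independent centred matrices.

\begin{lemma}\label{lem_stein}
For every smooth compactly supported $f$,
\[
\E\big[F_af(F)-\partial_af(F)\,\big|\,\bs\big]=r_a\sum_br_b\,\E\big[U_{ab}\,\partial_bf(F)\,\big|\,\bs\big].
\]
\end{lemma}
\begin{proof}
Apply~\eqref{eq_green} in the variable $u_i$, followed by the chain rule:
\[
\E[Y_a(u_i)f(F)\mid\bs]=m^{-1/2}\sum_br_b\psi_b(s_i)\,\E[\tau_{ab}(u_i)\,\partial_bf(F)\mid\bs].
\]
Multiply by $r_am^{-1/2}\psi_a(s_i)$, sum over $i$, and add $\E[\sigma_a\gamma_af(F)\mid\bs]=\sigma_a^2\,\E[\partial_af(F)\mid\bs]$.
\end{proof}

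If $F$ has conditional density $h$ given a variable $\Theta$, its \emph{score} given $\Theta$ is $S=-\nabla\log h(F)$, and its \emph{relative score} is $\rho=F-S$. They are characterized by
\begin{equation}\label{eq_score}
\E[S_af(F)\mid\Theta]=\E[\partial_af(F)\mid\Theta],\qquad
\E[\rho_af(F)\mid\Theta]=\E[F_af(F)-\partial_af(F)\mid\Theta].
\end{equation}

\section{Arbitrary activations}\label{sec_first}

\begin{theorem}\label{thm_first}
Let $p\ge2$ and $M_l=\max(1,N_l/d)$. With a constant $C_p$ that depends only on $p$,
\[
\WW_p(\PP,\GG)^2\le C_p\,\|s\|_{2p}^4\sum_{l\ge0}\hp_l^2\min\Big(1,\frac{M_l}n\Big).
\]
\end{theorem}

\textbf{Idea of proof:} By~\eqref{eq_tau}, the kernel is large where a low level $a$ meets a high level $b$. We therefore run an Ornstein--Uhlenbeck flow which erases the high levels first. Level $l$ evolves at the speed
\[
\mu_l=A_l^\alpha,\qquad A_l=\beta_1+\dots+\beta_l,\qquad \tfrac12<\alpha<1 .
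\]
The condition $\alpha<1$ makes the sum over levels converge, and $\alpha>\frac12$ does the same for the integral over time.

\medskip
Let $F(t)$ be the vector~\eqref{eq_F} with the single mark $\psi_1$, with $m=n$, and with $r_l=e^{-\mu_lt}$.

\begin{lemma}\label{lem_flow}
For every $T\in(0,\infty]$ and $L$ there is a random vector $\tilde F$ such that $(\bs,\tilde F)$ has the law of $(\bs,F(T))$ and, for $1\le l\le L$,
\[
\|\xi_l-\tilde F_l\|_p\le C_{p,\alpha}\|s\|_{2p}^2\sqrt{\frac{D_l}{n\Lambda_l}}\ \mu_l\int_0^Te^{-\mu_lt}\,t^{-\frac1{2\alpha}}\,dt .
\]
\end{lemma}

\begin{proof}
Constants in this proof depend only on $p$ and $\alpha$.

\step{BOUND ON THE SCORE}
Let $\rho$ be the relative score of $F=F(t)$ given $\bs$. Lemma~\ref{lem_stein} and Gaussian integration by parts in $\gamma_b$ give
\[
\rho_l=r_l\,\E[V\gamma\mid\bs,F],\qquad V=\big(U_{ab}\,r_b/\sigma_b\big)_{|a|=l,\ 1\le|b|\le L}.
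\]
Since $\gamma$ is Gaussian and independent of $V$, we get $\|\rho_l\|_p\lesssim r_l\|V\|_p$. We have $V=\frac1n\sum_i(V_i-\E V_i)$ with independent $V_i$, and by~\eqref{eq_tau}
\[
|V_i|^2=s_i^4\,\frac{D_l}{\Lambda_l}\sum_{j=1}^L\frac{\beta_j}{e^{2tA_j^\alpha}-1}\le s_i^4\,\frac{D_l}{\Lambda_l}\int_0^\infty\frac{dy}{e^{2ty^\alpha}-1}\lesssim s_i^4\,\frac{D_l}{\Lambda_l}\,t^{-1/\alpha}.
\]
The comparison with the integral uses $\beta_j=A_j-A_{j-1}$ and the monotonicity of the integrand. The moment inequality~\eqref{eq_MZ} now yields
\begin{equation}\label{eq_rho}
\|\rho_l\|_p\lesssim\|s\|_{2p}^2\sqrt{D_l/(n\Lambda_l)}\ e^{-\mu_lt}\,t^{-\frac1{2\alpha}}.
\end{equation}

\step{CONSTRUCTION OF THE COUPLING}
Given $\bs$, the density $h_t$ of $F(t)$ solves $\partial_th=\sum_a\mu_a\partial_a(\partial_ah+x_ah)$. This is the continuity equation for the velocity field with components $-\mu_a(x_a+\partial_a\log h_t)$.

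Given $\bs$, the vector $(\xi_l)_{1\le l\le L}$ is bounded, so $h_t$ is a Gaussian convolution of a compactly supported law. Hence the Hessian of $\log h_t$ is bounded, locally uniformly in $t>0$. The velocity field is thus Lipschitz, and its flow transports $h_t$.

We obtain a process $\tilde F(t)$, $t>0$, such that $(\bs,\tilde F(t))$ has the law of $(\bs,F(t))$ and $\|\frac d{dt}\tilde F_l\|_p=\mu_l\|\rho_l\|_p$. By~\eqref{eq_rho} this speed is integrable on $(0,\infty)$. So $\tilde F(t)$ has limits in $L^p$ at $0$ and at $\infty$, with the correct joint laws with $\bs$. Identify $\tilde F(0)$ with $(\xi_l)_{1\le l\le L}$ and take $\tilde F=\tilde F(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_first}]
Constants depend only on $p$. Let $L$ be the largest level with $M_L\le n$. Lemma~\ref{lem_flow} with $\alpha=\frac34$ and $T=\infty$ provides standard Gaussian vectors $Z_1,\dots,Z_L$, independent of each other and of $\bs$. Since $\mu_l\int_0^\infty e^{-\mu_lt}t^{-2/3}dt=\Gamma(\frac13)A_l^{1/2}$ and $A_l/\Lambda_l\le N_l/(d-1)\le2M_l$,
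\[
\|\xi_l-Z_l\|_p^2\lesssim\|s\|_{2p}^4\,D_lM_l/n\qquad(1\le l\le L).
\]
Couple $Z_0$ to $\xi_0=n^{-1/2}\sum s_i$ by~\eqref{eq_rio}, using only $\bs$ and fresh randomness. The same bound then holds for $l=0$, and $Z_0$ is independent of $Z_1,\dots,Z_L$. For $l>L$ take $Z_l$ independent of everything else; by~\eqref{eq_MZ}, $\|\xi_l-Z_l\|_p^2\lesssim\|s\|_p^2D_l$. Finally, Minkowski's inequality gives $\WW_p(\PP,\GG)^2\le\sum_l\lambda_l\|\xi_l-Z_l\|_p^2$.
\end{proof}

\section{Vanishing third moment}\label{sec_second}

\begin{theorem}\label{thm_second}
Assume $\E s^8<\infty$, and that $\E s^3=0$ or $\phi$ is odd. Put $\varepsilon=0$ if $\phi$ is centred or $s$ has a bounded density, and $\varepsilon=1$ otherwise. With a constant $C$ that depends only on $d$ and the law of $s$,
\[
\WW_2(\PP,\GG)^2\le C\sum_{l\ge0}\hp_l^2\min\Big(1,\frac{N_l}n\Big)^2+C\varepsilon\,\frac{\|\phi\|^2}n .
\]
\end{theorem}

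The last term is needed in general, by Lemma~\ref{lem_limits}(b). For centred $\phi$ the proofs of Theorems~\ref{thm_first} and~\ref{thm_second} do not use $\E s=0$, which is not assumed in the main theorem of~\cite{Kl}.

\textbf{Idea of proof:} The proof of Lemma~\ref{lem_flow} discards a conditional expectation given $F$. We now keep it. After splitting the neurons into two groups, we may replace $U$ by its regression on $F$. The matrix $U$ is a linear function of the field $\eta$ built from the squares $s_i^2$. We bound the regression of $\eta$ on $F$ by the relative entropy of the pair. That entropy is estimated by the chain rule with the coordinates ordered by level, and is then used with the coordinates ordered by mark.

\begin{proof}
Constants depend only on $d$ and the law of $s$.

\step{NOTATION}
If $\phi$ is odd, then it is centred, and multiplying each $s_i$ by an independent random sign does not change the law of $\PP$. So we may assume $\E s^3=0$. We may also assume that $n$ is large, since $\WW_2(\PP,\GG)^2\le2\|\phi\|^2$. Put
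\[
L_*=n^{\frac1{d-1}},\qquad\alpha=\tfrac d{d+1},\qquad T=L_*^{-d},\qquad r_l=e^{-\mu_lT},\qquad\sigma_l^2=1-r_l^2 .
\]
Here $\mu_l\asymp l^d$, so
\begin{equation}\label{eq_noise}
r_l\gtrsim1,\qquad\sigma_l^2\gtrsim(l/L_*)^d\qquad(1\le l\le2L_*).
\end{equation}
These $r_l,\sigma_l$ are used throughout, whatever the sample size $m$ and the cutoff $L$.

Take the second mark $\psi_2(s)=s^2/\sqrt{\E s^4}$. It is orthogonal to $\psi_1$ because $\E s^3=0$. Write the vector~\eqref{eq_F} as $F=(F',F'')$, according to the two marks. By~\eqref{eq_tau} and $\E s^8<\infty$,
\begin{equation}\label{eq_U}
\sum_{|a|=l,\ |b|=j}\E U_{ab}^2\lesssim\frac{D_l\beta_j}{m\Lambda_l}.
\end{equation}

\step{INITIAL SMOOTHING}
Apply Lemma~\ref{lem_flow} with cutoff $\lfloor L_*\rfloor$. Since $T^{1-\frac1{2\alpha}}=n^{-1/2}$, it gives a vector $\tilde F$ such that $(\bs,\tilde F)$ has the law of $(\bs,F')$ for $m=n$, and
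\begin{equation}\label{eq_phase1}
\E|\xi_l-\tilde F_l|^2\lesssim\frac{D_l}{nl^2}\cdot\frac{l^{2d}}n=D_l\Big(\frac{l^{d-1}}n\Big)^2\qquad(1\le l\le L_*).
\end{equation}

\step{FISHER INFORMATION}
Fix a cutoff $L\le2L_*$. Let $S$ and $\rho$ be the score and the relative score of $F$ given $\bs$, for sample size $m$. Define
\[
J_l(m)=D_l^{-1}\,\E|S_l|^2,\qquad Q(m)=\sum_{l=1}^L\beta_lJ_l(m).
\]
The matrix $\E SS^\top$ commutes with the action of $O(d)$. By Schur's lemma (Appendix~\ref{apdx_sph}) it is block diagonal over the levels. Its block at level $l$ is the tensor product of the identity with a positive semidefinite $2\times2$ matrix of trace $J_l(m)$. Consequently, for every deterministic vector $y$,
\begin{equation}\label{eq_schur}
\E(y\cdot S)^2\le\sum_bJ_{|b|}(m)\,y_b^2 .
\end{equation}

Split the sample into groups of sizes $m_1=\lfloor m/2\rfloor$ and $m_2=\lceil m/2\rceil$, and put $\pi_j=m_j/m\ge\frac13$. Give each group its own noise, and label its variables by a superscript. Then we may write
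\[
F=\sqrt{\pi_1}\,F^1+\sqrt{\pi_2}\,F^2,\qquad U=\pi_1U^1+\pi_2U^2 .
\]
In the term of Lemma~\ref{lem_stein} containing $U^1$, integrate by parts in $F^2$, and vice versa. This gives
\begin{equation}\label{eq_split}
\E[F_af(F)-\partial_af(F)\mid\bs]=\E\Big[f(F)\,r_a\sum_br_b\Big(\tfrac{\pi_1}{\sqrt{\pi_2}}U^1_{ab}S^2_b+\tfrac{\pi_2}{\sqrt{\pi_1}}U^2_{ab}S^1_b\Big)\,\Big|\,\bs\Big].
\end{equation}
So $\rho_a$ is the conditional expectation, given $(\bs,F)$, of the factor multiplying $f(F)$ on the right. The two groups are independent, so~\eqref{eq_U} and~\eqref{eq_schur} yield
\begin{equation}\label{eq_rec1}
\E|\rho_l|^2\lesssim\frac{D_l}{m\Lambda_l}\big(Q(m_1)+Q(m_2)\big).
\end{equation}
From $S=F-\rho$ we have $J_l(m)\le4+2D_l^{-1}\E|\rho_l|^2$. Multiplying by $\beta_l$ and summing,
\begin{equation}\label{eq_rec2}
Q(m)\lesssim L^{d+1}+\frac{L^{d-1}}m\big(Q(m_1)+Q(m_2)\big).
\end{equation}

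There is also a crude bound. Since $S_b=\E[\gamma_b/\sigma_b\mid\bs,F]$, we have $J_l\le2\sigma_l^{-2}$. By~\eqref{eq_noise}, $Q(m)\lesssim LL_*^d$ for every $m$. For $m\ge n/9$, apply~\eqref{eq_rec2} twice and then the crude bound. As $L^{d-1}/n=(L/L_*)^{d-1}\lesssim1$, we get
\[
Q(m)\lesssim L^{d+1}+(L/L_*)^{2d-2}\,LL_*^d=L^{d+1}\big(1+(L/L_*)^{d-2}\big)\lesssim L^{d+1}.
\]
Substituting this into~\eqref{eq_rec1} shows that, for $m\ge n/3$,
\begin{equation}\label{eq_fisher}
\E|\rho_L|^2\lesssim D_L\frac{L^{d-1}}n,\qquad\quad\Lambda_lJ_l(m)\lesssim L^2\quad(1\le l\le L).
\end{equation}
Let $\KL$ denote relative entropy with respect to the standard Gaussian law (Appendix~\ref{apdx_tr}). The first bound in~\eqref{eq_fisher} holds for every cutoff up to $2L_*$, so Lemma~\ref{lem_seq} gives
\begin{equation}\label{eq_ent}
\KL(F\mid\bs)\lesssim L^{2d-2}/n\qquad(m\ge n/3,\ L\le2L_*).
\end{equation}

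\step{REGRESSION OF THE SQUARES}
Let $m\ge n/3$ and $L\le L_*$. For every harmonic $Y_c$, including $Y_0=1$, put
\[
\eta_c=m^{-1/2}\sum_{i=1}^m\big(s_i^2Y_c(u_i)-\delta_{c0}\big).
\]
Define a function $\Theta$ of the outer weights as follows.
\begin{enumerate}
\item[(I)] If $\phi$ is centred, $\Theta$ is a constant.
\item[(II)] If $\phi$ is not centred and $s$ has a bounded density, $\Theta=m^{-1/2}\sum_{i\le m}s_i$.
\item[(III)] Otherwise, $\Theta=(s_1,\dots,s_m)$.
\end{enumerate}
Let $F'_{\le L}$ denote the levels $1,\dots,L$ of $F'$, and put $\bar\eta_c=\E[\eta_c\mid\Theta,F'_{\le L}]$. We claim that
\begin{equation}\label{eq_reg}
\sum_{|c|\le2L}\E\bar\eta_c^2\lesssim\frac{L^{2d-2}}n+\varepsilon .
\end{equation}

To prove this, take $F$ with cutoff $2L$. Let $\zeta=(\eta_0+\gamma_0)/\sqrt{\E s^4}$, where $\gamma_0$ is a fresh standard Gaussian. In case (II), the pair $(\Theta,\zeta)$ is distributed as a normalized sum of $m$ independent copies of $(s,(s^2-1+\gamma_0)/\sqrt{\E s^4})$. This vector is centred and has identity covariance, a bounded density and finite fourth moments. So $\KL(\Theta,\zeta)\lesssim1/m$ by~\eqref{eq_bcg}. Using the chain rule in two different orders,
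\[
\KL(\zeta,F''\mid\Theta,F')\le\KL(\Theta,\zeta,F)=\KL(\Theta,\zeta)+\KL(F\mid\Theta,\zeta)\le\KL(\Theta,\zeta)+\KL(F\mid\bs)\lesssim\frac{L^{2d-2}}n .
\]
Case (I) is the same with $\Theta$ omitted, because the summands of $\zeta$ always have a bounded density. By~\eqref{eq_tal}, the left side dominates $\frac12\E\big|\E[(\zeta,F'')\mid\Theta,F']\big|^2$. The coordinates of $(\zeta,F'')$ are $r_c\eta_c/\sqrt{\E s^4}$ plus independent centred noise, where $r_0=1$. Now~\eqref{eq_noise} and Jensen's inequality give~\eqref{eq_reg}.

In case (III) we use $\KL(F''\mid\bs,F')\le\KL(F\mid\bs)$ for the levels $|c|\ge1$, and $\E\eta_0^2\lesssim1$ for level $0$. This proves the claim.

\step{SECOND-ORDER BOUND ON THE SCORE}
From now on all indices $a,b$ carry the mark $\psi_1$, and the cutoff is $L\le L_*$. Split the $n$ neurons into two groups as before. Let $\Theta^j$ be the variable defined above for group $j$, and let $\bar\rho$ be the relative score of $F'$ given $(\Theta^1,\Theta^2)$.

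Use~\eqref{eq_split} with a test function of $F'$ alone, and multiply by a bounded function of $(\Theta^1,\Theta^2)$. The factor accompanying $U^1_{ab}$ depends on the first group only through $\Theta^1$ and $(F^1)'$. Inside the expectation we may therefore replace $U^1$ by
\[
\bar U^1=\E[U^1\mid\Theta^1,(F^1)'],
\]
and likewise for $U^2$. By~\eqref{eq_score}, Jensen's inequality and~\eqref{eq_schur},
\begin{equation}\label{eq_bar}
\E|\bar\rho_L|^2\lesssim\sum_{|a|=L}\sum_b\Big(J_{|b|}(m_2)\,\E(\bar U^1_{ab})^2+J_{|b|}(m_1)\,\E(\bar U^2_{ab})^2\Big).
\end{equation}

The function $\tau_{ab}$ contains only levels up to $2L$, and $\int\tau_{ab}=\delta_{ab}$. Expanding it in harmonics gives
\[
\bar U^1_{ab}=m_1^{-1/2}\int\tau_{ab}\,g,\qquad g=\sum_{|c|\le2L}\bar\eta^1_cY_c .
\]
By~\eqref{eq_green}, the vector fields $\nabla Y_b/\sqrt{\Lambda_b}$ are orthonormal. We apply Bessel's inequality to $g\nabla Y_a$, and then use~\eqref{eq_grad} and the second bound in~\eqref{eq_fisher}:
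\[
\sum_{|a|=L}\sum_bJ_{|b|}(m_2)\Big(\int\tau_{ab}\,g\Big)^2\le\frac{\max_l\Lambda_lJ_l(m_2)}{\Lambda_L^2}\int g^2\sum_{|a|=L}|\nabla Y_a|^2\lesssim D_L\int g^2 .
\]
The expectation of $\int g^2$ is the left side of~\eqref{eq_reg}. The second group is treated identically, so~\eqref{eq_bar} becomes
\begin{equation}\label{eq_phase2}
\E|\bar\rho_L|^2\lesssim D_L\Big(\frac{L^{2d-2}}{n^2}+\frac\varepsilon n\Big)\qquad(1\le L\le L_*).
\end{equation}

\step{FINAL BOUND}
Apply Lemma~\ref{lem_seq} to $\tilde F$, conditionally on $(\Theta^1,\Theta^2)$. It gives independent standard Gaussian vectors $Z_l$, $1\le l\le L_*$, which are also independent of $(\Theta^1,\Theta^2)$. By~\eqref{eq_phase1} and~\eqref{eq_phase2},
\[
\err_l\lesssim D_l\big(\min(1,N_l/n)^2+\varepsilon/n\big).
\]
For $l>L_*$ we have $N_l\gtrsim n$, so an independent $Z_l$ satisfies the same bound.

It remains to treat level $0$, which is irrelevant in case (I). In the other two cases $\xi_0$ is a function of $(\Theta^1,\Theta^2)$. Couple it optimally with $Z_0$ using fresh randomness, so that $Z_0$ is independent of the other $Z_l$. In case (II), \eqref{eq_tal} and~\eqref{eq_bcg} give $\err_0\lesssim n^{-2}$. In case (III), \eqref{eq_rio} gives $\err_0\lesssim n^{-1}$. Inserting these bounds into~\eqref{eq_iso} finishes the proof.
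\end{proof}

\section{Lower bounds}\label{sec_lower}

Let $\mathcal L$ be a set of positive integers of positive lower density. We call $\phi$ \emph{regular on $\mathcal L$} if there is a positive non-increasing sequence $\lambda_l^*$ with $\lambda_l\le\lambda^*_l$ for all $l$ and $\lambda_l\gtrsim\lambda_l^*$ for $l\in\mathcal L$.

\begin{theorem}\label{thm_lower}
Let $\phi$ be regular on $\mathcal L$. Then
\[
\WW_2(\PP,\GG)^2\gtrsim\sum_{l\ge0}\hp_l^2\min\Big(1,\frac{N_l}n\Big)^q
\]
holds with $q=2$ if $\E s^6<\infty$. It holds with $q=1$ if $\E s^4<\infty$, $\E s^3\ne0$, and $\mathcal L$ contains all large even numbers.
\end{theorem}

\textbf{Idea of proof:} If there are many more coordinates than neurons, $\xi$ stays near a union of low-dimensional subspaces, which a Gaussian vector avoids. If there are fewer, we smooth $\xi$ by a localized kernel and evaluate it at one point. The resulting scalar has a large third or fourth cumulant. The first argument is uniform in $d$, so we state it separately.

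\begin{lemma}\label{lem_count}
There is an absolute constant $C_0$ with the following property. If $I\subseteq\{1,\dots,L\}$ and
\[
N_I\ge C_0\,n\big(d\log d+\log(1+N_L/n)\big),
\]
then every coupling satisfies $\sum_{l\in I}\err_l\ge N_I/4$.
\end{lemma}

\begin{proof}
Take a maximal subset of $\Sph$ whose points are at Euclidean distance at least $\delta=1/(8L)$ from each other. The balls of radius $\delta/2$ around them are disjoint and lie in a shell of width $\delta$. Comparing volumes and using $N_L\ge(L/d)^{d-1}$, the number of points is
\[
M\le2d(1+2/\delta)^{d-1}\le(17d)^dN_L .
\]
Let $\hat u_i$ be the point of this set nearest to $u_i$, and put $\hat\xi=n^{-1/2}\sum_is_iY_I(\hat u_i)$. The geodesic distance from $u_i$ to $\hat u_i$ is at most $\pi\delta/2$. So~\eqref{eq_lip} and $\E s=0$ give $\|\xi_I-\hat\xi\|_2\le\frac14\sqrt{N_I}$.

The vector $\hat\xi$ lies in a fixed union $\mathcal V$ of at most $\binom{M+n}n\le(e(1+M/n))^n$ subspaces of dimension at most $n$. The orthogonal projection $\Pi$ onto any one of them satisfies $\E\exp(|\Pi Z_I|^2/4)\le2^{n/2}$. By Jensen's inequality,
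\[
\E\max_\Pi|\Pi Z_I|^2\le2n+4n\log\big(e(1+M/n)\big).
\]
This is at most $\frac7{16}N_I$ if $C_0$ is large enough. Hence $\|\operatorname{dist}(Z_I,\mathcal V)\|_2\ge\frac34\sqrt{N_I}$, and so $\|\xi_I-Z_I\|_2\ge\frac12\sqrt{N_I}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
Fix a coupling and let $I=\mathcal L\cap[1,L]$. Positive lower density gives $N_I\gtrsim N_L$ for large $L$. We show that there is an $L_0$, independent of $n$, such that
\begin{equation}\label{eq_block}
\sum_{l\in I}\err_l\gtrsim N_L\min(1,N_L/n)^q\qquad(L\ge L_0).
\end{equation}
When $N_L/n$ exceeds a large constant this follows from Lemma~\ref{lem_count}. So assume $N_L\lesssim n$.

\step{REDUCTION TO ONE DIMENSION}
Let $K(u,v)=\sum_{l\in I}\kappa_lY_l(u)\cdot Y_l(v)$, normalized by $\int K^2=1$. Integrals of kernels are taken in $u$; they do not depend on $v$. Put
\[
X(v)=\sum_{l\in I}\kappa_l\,\xi_l\cdot Y_l(v)=n^{-1/2}\sum_is_iK(u_i,v).
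\]
Define $X'(v)$ by the first expression with $Z$ in place of $\xi$; it is a standard normal variable. Then
\[
\E X^3=n^{-1/2}\,\E s^3\int K^3,\qquad\E X^4-3=n^{-1}\Big(\E s^4\int K^4-3\Big).
\]
Let $j=q+2$. Since $|K|\le\sqrt{N_L}\lesssim\sqrt n$, Rosenthal's inequality gives $\|X\|_{2j-2}\lesssim1$. By Cauchy--Schwarz, $|\E X^j-\E X'^j|\lesssim\|X(v)-X'(v)\|_2$. Squaring and integrating over $v$,
\begin{equation}\label{eq_marg}
\big(\E X^j-\E X'^j\big)^2\lesssim\sum_{l\in I}\kappa_l^2\,\err_l .
\end{equation}

\step{FOURTH CUMULANT}
For $q=2$ take $\kappa_l=N_I^{-1/2}$. By~\eqref{eq_cap}, $K\ge\frac12\sqrt{N_I}$ on a set of measure $\gtrsim1/N_L$. So $\int K^4\gtrsim N_L$, and for large $L$ we get $\E X^4-3\gtrsim N_L/n$. Now~\eqref{eq_marg} gives~\eqref{eq_block}.

\step{THIRD CUMULANT}
For $q=1$, let $I'$ be the set of even levels in $[0,L/2]$, so that $N:=N_{I'}\asymp N_L$. The kernel $K_0=(Y_{I'}(u)\cdot Y_{I'}(v))^2$ is non-negative and contains only even levels up to $L$. It satisfies $\int K_0=N$ and $K_0\le N^2$. Together with~\eqref{eq_cap} this gives
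\[
\int K_0^2\asymp N^3,\qquad\int K_0^3\ge\frac{(\int K_0^2)^2}{\int K_0}\gtrsim N^5 .
\]
By~\eqref{eq_FH}, each coefficient of $K_0$ is at most $N$ in absolute value. Delete the boundedly many even levels that are not in $\mathcal L$. This changes $K_0$ by $O(N)$ uniformly, so for large $L$ both displayed orders persist. After normalizing we obtain a kernel with $\int K^3\gtrsim\sqrt N$ and $\kappa_l^2\lesssim1/N$. Again~\eqref{eq_marg} gives~\eqref{eq_block}.

\step{SUMMATION OVER LEVELS}
The sequence $\lambda_l^*$ tends to zero. Summation by parts, \eqref{eq_block}, and $N_L=\sum_{l\le L}D_l$ give
\[
\sum_l\lambda_l\err_l\gtrsim\sum_{L\ge L_0}(\lambda^*_L-\lambda^*_{L+1})\sum_{l\in\mathcal L,\ l\le L}\err_l\gtrsim\sum_{l\ge0}\lambda^*_{\max(l,L_0)}\,D_l\min(1,N_l/n)^q .
\]
Since $\lambda^*_{\max(l,L_0)}D_l\gtrsim\hp_l^2$, the theorem follows from~\eqref{eq_iso}.
\end{proof}

The next lemma needs no regularity.

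\begin{lemma}\label{lem_limits}
\begin{enumerate}
\item[(a)] If $d\ge3$, $\E s^4<\infty$, $\E s^3\ne0$ and $\phi$ is not odd, then $\WW_2(\PP,\GG)\gtrsim n^{-1/2}$.
\item[(b)] If $\hp_0\ne0$ and $s$ takes values in an arithmetic progression, then $\WW_2(\PP,\GG)\gtrsim n^{-1/2}$.
\item[(c)] If $\E s^6<\infty$, then $\WW_2(\PP,\GG)\gtrsim n^{-1}$, unless $\phi$ is a multiple of a single $P_l$ and $\E s^4=1+2/D_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose an even $l$ with $\hp_l\ne0$. Apply~\eqref{eq_marg} with $j=3$ to the kernel $K=P_l(\sqrt d\,u\cdot v)$. We have $\int K^3>0$ by Dougall's linearization formula~\cite[Section~6.8]{AAR}, so $\err_l\gtrsim1/n$.

(b) The variable $\xi_0$ lies on a grid of spacing $\asymp n^{-1/2}$. The mean squared distance from $Z_0$ to such a grid is $\gtrsim1/n$.

(c) Since $|Y_l|^2=D_l$, expanding the sums gives
\[
\E|\xi_l|^2|\xi_j|^2-\E|Z_l|^2|Z_j|^2=\tfrac1n\big((\E s^4-1)D_lD_j-2D_l\delta_{lj}\big).
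\]
The sixth moments of $\xi_l$ and $\xi_j$ are bounded in $n$, so the left side is $O(\sqrt{\err_l+\err_j})$. It suffices to find $l,j$ with $\hp_l\hp_j\ne0$ for which the right side is nonzero. If $\E s^4=1$, or if only one coefficient of $\phi$ is nonzero, take $l=j$. Otherwise take $l\ne j$.
\end{proof}

Some exception in (c) is unavoidable: for constant $\phi$ and Gaussian $s$, the network is exactly Gaussian.

\section{Smooth activations and ReLU}\label{sec_examples}

\begin{theorem}\label{thm_smooth}
Let $\phi$ be infinitely differentiable on $[-\sqrt d,\sqrt d]$, and let $\E s^8<\infty$.
\begin{enumerate}
\item[(a)] Under the hypotheses of Lemma~\ref{lem_limits}(a) or (b), $\WW_2(\PP,\GG)\asymp n^{-1/2}$.
\item[(b)] Suppose that $\E s^3=0$ or $\phi$ is odd, and that $\phi$ is centred or $s$ has a bounded density. Then $\WW_2(\PP,\GG)\lesssim n^{-1}$. This order is exact outside the exceptional case of Lemma~\ref{lem_limits}(c).
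\end{enumerate}
In particular, for $s=\pm1$ and every centred smooth $\phi$ we have $\WW_2(\PP,\GG)\asymp n^{-1}$.
\end{theorem}

\begin{proof}
The function $u\mapsto\phi(\sqrt d\,u\cdot v)$ is smooth on $\Sph$, so $\hp_l$ decays faster than any power of $l$. Thus $\sum\hp_l^2N_l^2<\infty$. Apply Theorems~\ref{thm_first} and~\ref{thm_second} and Lemma~\ref{lem_limits}.
\end{proof}

For ReLU, define
\[
B_l=\binom{l+d-1}{l},\qquad k=\min\{l\ge1:\ B_l\ge nd\},\qquad R(n,d)=\Big(k+\frac{k^2}d\Big)^{-3/4}.
\]
At fixed $d$ we have $R\asymp n^{-3/(2(d-1))}$. If instead $n\sim d^\theta$ with fixed $\theta>0$ and $d\to\infty$, then eventually $k=\lfloor\theta\rfloor+2$, so $R$ does not tend to zero.

\begin{theorem}\label{thm_relu}
Let $\phi=\mathrm{ReLU}$. Parts (a)--(c) hold for all $n\ge1$ and $d\ge2$, with absolute constants.
\begin{enumerate}
\item[(a)] For every law of $s$ we have $\WW_2(\PP,\GG)\gtrsim R$. If $d\ge5$, then also $\WW_2(\PP,\GG)\lesssim\sqrt{\E s^4}\,R$.
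\item[(b)] If $s=\pm1$, then $\WW_2(\PP,\GG)\asymp n^{-1/2}+R$.
\item[(c)] If $s$ is Gaussian, then $\WW_2(\PP,\GG)\asymp n^{-1}+R$. The same holds if the inner weights are $\mathcal N(0,I_d)$ instead, and $s$ is Gaussian or $\pm1$.
\item[(d)] If $\E s^4<\infty$ and $\E s^3\ne0$, then $\WW_2(\PP,\GG)$ has order $n^{-1/2}$ for $d\le3$ and $(\log(n+1)/n)^{1/2}$ for $d=4$. Here the constants depend on the law of $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Appendix~\ref{apdx_relu} shows that $\hp_l=0$ for odd $l\ge3$, that $\lambda_l$ decreases along even $l\ge2$, and that, with absolute constants,
\begin{equation}\label{eq_relu}
\hp_l^2\asymp l^{-1}(l+l^2/d)^{-3/2}\qquad(l\ge2\text{ even}).
\end{equation}
Also $\hp_0,\hp_1\ne0$ and $\|\phi\|^2=\frac12$. For any fixed $A\ge1$, it follows that $\sum_{l\ge Ak}\hp_l^2\asymp R^2$. We use the identities $B_l=\prod_{j=1}^{d-1}(1+l/j)$ and $N_l=B_l+B_{l-1}$.

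\step{LOWER BOUND}
For even $L\ge2$ let $I=\{2,4,\dots,L\}$. Then $N_I=B_L-1\ge N_L/3$. So Lemma~\ref{lem_count} applies once $N_L\ge C_1nd^2$, where $C_1$ is absolute. For an even integer $A\ge2$,
\[
\frac{B_{Ak}}{B_k}=\prod_{j=1}^{d-1}\frac{j+Ak}{j+k}\ge\prod_{j=1}^{d-1}\frac{j+A}{j+1}\ge\frac{A+1}2\cdot\frac{d+1}3 .
\]
Fix an even $A\ge6C_1$. Since $B_k\ge nd$, the lemma applies to every even $L\ge Ak$. Summation by parts over even levels gives, for every coupling,
\[
\sum_l\lambda_l\err_l\ge\frac14\sum_{L\ge Ak,\ L\text{ even}}(\lambda_L-\lambda_{L+2})\sum_{2\le l\le L,\ l\text{ even}}D_l\ge\frac14\sum_{l\ge Ak,\ l\text{ even}}\hp_l^2\gtrsim R^2 .
\]

\step{UPPER BOUND FOR $d\ge5$}
If $k=1$, then $n=1$ and $R\asymp1$, and the bound is trivial. Let $k\ge2$, so that $B_{k-1}<nd$. For $l<k$ and $l'=\max(l,1)$,
\[
\frac{M_l}n\le\frac{2B_{l'}}{B_{k-1}}\le2\prod_{j=1}^4\frac{l'+j}{k-1+j}\lesssim\Big(\frac{l'}k\Big)^4,\qquad\qquad\hp_l^2\lesssim\frac{R^2k^3}{l'^4}.
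\]
The second bound follows from~\eqref{eq_relu} and, for $l\le1$, from $R^2k^3\gtrsim1$. Thus each level $l<k$ contributes $O(R^2/k)$ to the sum in Theorem~\ref{thm_first}. The levels $l\ge k$ contribute $O(R^2)$ in total. This proves (a).

The case $l=0$ above also shows $1/n\lesssim k^{-4}\lesssim R^2$. So for $d\ge5$ and spherical inner weights, (b) and (c) follow from (a).

\step{DIMENSIONS $2$, $3$ AND $4$}
Here constants may depend on $d$, and $\hp_l^2\asymp l^{-4}$ for even $l\ge2$. We have
\[
\sum_{l\ge1}l^{-4}\min(1,l^{d-1}/n)^2\asymp n^{-2}+R^2 .
\]
So Theorem~\ref{thm_second} gives the upper bounds in (b) and (c). The lower bounds follow from (a) and Lemma~\ref{lem_limits}(b),(c).

With the exponent $1$ in place of $2$, the sum has order $1/n$ for $d\le3$ and $\log(n+1)/n$ for $d=4$. Since ReLU is regular on the even numbers, Theorems~\ref{thm_first} and~\ref{thm_lower} give (d).

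\step{GAUSSIAN INNER WEIGHTS}
ReLU is positively homogeneous. A neuron with $w\sim\mathcal N(0,I_d)$ is therefore a neuron with a spherical inner weight and the independent outer weight $s'=s|w|/\sqrt d$. For Gaussian or $\pm1$ weights $s$, the variable $s'$ is symmetric, with a bounded density and all moments finite. Moreover $\E s'^2=1$ and $\E s'^4\le6$. The preceding steps apply to $s'$.
\end{proof}

\section{Discussion}

The exact order of $\WW_2(\PP,\GG)$ is now known for the three examples treated in~\cite{Kl}: centred polynomials, erf and ReLU. For smooth activations the orders in Theorem~\ref{thm_smooth} also hold when the $L^2$ norm is replaced by the uniform norm. Indeed, $\sup|\PP-\GG|\le\sum_l|\hp_l|\,|\xi_l-Z_l|$, and our couplings control each level separately.

The regularity assumption in Theorem~\ref{thm_lower} cannot simply be dropped. Let $\hp_{l}^2=2^{-j^2}$ at the levels $l=l_j=2^{2^j}$, with all other coefficients zero, and take $n=N_{l_j}$. The sum in Theorem~\ref{thm_lower} is at least $2^{-j^2}$, while~\eqref{eq_known} is $o(2^{-j^2})$. We do not have a two-sided formula for such lacunary activations.

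Some other cases remain open. If $\phi$ is not centred and $s$ is symmetric but neither lattice nor of bounded density, our bounds may differ by a term of order $n^{-1/2}$. Theorem~\ref{thm_second} is proved only for $p=2$, its constant depends on $d$, and its moment assumption is probably not optimal. Gaussian inner weights are covered only for positively homogeneous activations, and deep networks are not treated.

\appendix

\section{Spherical harmonics}\label{apdx_sph}

\subsection{Identities}

Standard references are~\cite{DX} and~\cite[Appendix~A]{Kl}. The spaces of harmonics of the various levels are absolutely irreducible and pairwise inequivalent representations of $O(d)$. Their dimensions are $D_l=B_l-B_{l-2}$, with $B_l=0$ for $l<0$. The addition formula and the eigenvalue equation $\Delta Y_a=-\Lambda_aY_a$ give
\begin{gather}
Y_l(u)\cdot Y_l(v)=\sqrt{D_l}\,P_l(\sqrt d\,u\cdot v),\qquad|Y_l(u)|^2=D_l,\label{eq_add}\\
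\int\nabla Y_a\cdot\nabla g=\Lambda_a\int Y_a\,g\quad\text{for smooth }g.\label{eq_green}
\end{gather}
For a kernel $K=\sum_l\kappa_lY_l(u)\cdot Y_l(v)$ we have $\kappa_lD_l=\int K(u,v)\,Y_l(u)\cdot Y_l(v)\,du$, whence
\begin{equation}\label{eq_FH}
|\kappa_l|\le\int|K| .
\end{equation}
The identity $2\nabla f\cdot\nabla g=\Delta(fg)-f\Delta g-g\Delta f$ shows that $\tau_{ab}$ contains only levels up to $|a|+|b|$.

The quadratic form $y\mapsto\sum_{|a|=l}(y\cdot\nabla Y_a(u))^2$ on the tangent space at $u$ is invariant under the stabilizer of $u$. It is therefore a multiple of $|y|^2$. Its trace does not depend on $u$, and equals $D_l\Lambda_l$ by~\eqref{eq_green}. Thus
\begin{equation}\label{eq_grad}
\sum_{|a|=l}(y\cdot\nabla Y_a)^2=\beta_l|y|^2,\qquad\sum_{|a|=l}|\nabla Y_a|^2=D_l\Lambda_l .
\end{equation}
Since $\beta_l\le l^2D_l$, integrating along a geodesic gives, for $I\subseteq\{0,\dots,L\}$,
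\begin{equation}\label{eq_lip}
|Y_I(u)-Y_I(v)|\le L\sqrt{N_I}\,\operatorname{dist}(u,v).
\end{equation}
As $|Y_I|^2=N_I$, it follows that
\begin{equation}\label{eq_cap}
Y_I(u)\cdot Y_I(v)\ge N_I/2\qquad\text{whenever }\operatorname{dist}(u,v)\le1/L .
\end{equation}
At fixed $d$, this cap has measure $\asymp1/N_L$.

\subsection{Coefficients of ReLU}\label{apdx_relu}

These coefficients are classical (see~\cite{Bach}); we need estimates uniform in $d$. Write $\mathrm{ReLU}(t)=(t+|t|)/2$. The odd part contributes only to level $1$.

For a fixed $v$, the distribution $(\Delta+d-1)|u\cdot v|$ is twice the surface measure of the equator. Pairing it with $P_l(\sqrt d\,u\cdot v)$ and using $\Lambda_l-(d-1)=(l-1)(l+d-1)$, we get for even $l$
\[
\hp_l=-\frac{\sqrt d\,c_d\,P_l(0)}{(l-1)(l+d-1)},\qquad c_d=\frac{\Gamma(\frac d2)}{\sqrt\pi\,\Gamma(\frac{d-1}2)}\asymp\sqrt d .
\]
Here $c_d$ is the density of $u\cdot v$ at $0$. For $l=2j\ge2$, the standard value of the Gegenbauer polynomial at zero is given by
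\[
P_l(0)^2=D_l\left(\frac{(\frac12)_j}{(\frac{d-1}2)_j}\right)^2=\Big(2j+\frac d2-1\Big)\frac{\Gamma(j+\frac d2-1)}{\Gamma(j+\frac{d-1}2)}\cdot\frac{\Gamma(\frac{d-1}2)}{\Gamma(\frac d2)}\cdot\frac{\Gamma(j+\frac12)}{\sqrt\pi\,\Gamma(j+1)},
\]
where $(y)_j$ is the rising factorial. The first expression shows $\lambda_{l+2}/\lambda_l=\big(\frac{l-1}{l+d+1}\big)^2<1$. Since $\Gamma(y+\frac12)/\Gamma(y)\asymp\sqrt y$ for $y\ge\frac12$, the second shows $P_l(0)^2\asymp\sqrt{(l+d)/(ld)}$. This proves~\eqref{eq_relu}.

\section{Entropy and transport}\label{apdx_tr}

\subsection{Quoted results}

Let $\KL(X)$ be the relative entropy of the law of $X$ with respect to the standard Gaussian law. Let $\KL(X\mid\Theta)$ be the expectation of the same quantity for the conditional law. The chain rule reads $\KL(X,X'\mid\Theta)=\KL(X\mid\Theta)+\KL(X'\mid\Theta,X)$. By convexity, conditioning on more variables does not decrease $\KL$.

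If $X$ has relative score $\rho$ and $Z$ is standard Gaussian, the inequalities of Talagrand~\cite{Tal} and Gross~\cite{Gross} give
\begin{equation}\label{eq_tal}
|\E X|^2\le\WW_2(X,Z)^2\le2\KL(X)\le\E|\rho|^2 .
\end{equation}

For independent identically distributed vectors $V_i$ in a Euclidean space and $p\ge2$, the Marcinkiewicz--Zygmund inequality states, with a constant independent of the dimension,
\begin{equation}\label{eq_MZ}
\Big\|\sum_{i=1}^n(V_i-\E V_i)\Big\|_p\le C_p\sqrt n\,\|V_1\|_p .
\end{equation}

In one dimension, by Rio~\cite{Rio} for $p=2$ and Bobkov~\cite{Bob} for $p>2$ (see also~\cite[Theorem~1]{Bonis}),
\begin{equation}\label{eq_rio}
\WW_p\Big(n^{-1/2}\sum_{i=1}^ns_i,\ Z_0\Big)\le C_p\frac{(\E|s|^{p+2})^{1/p}}{\sqrt n}\le C_p\frac{\|s\|_{2p}^2}{\sqrt n}.
\end{equation}

Finally, let $X_m$ be the normalized sum of $m$ independent copies of a centred vector $X$ in $\R$ or $\R^2$, with identity covariance and a bounded density. Bobkov, Chistyakov and G\"otze~\cite[Theorems~1.1 and~6.1]{BCG} prove that, as $m\to\infty$,
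\begin{equation}\label{eq_bcg}
\KL(X_m)=
\begin{cases}
O(m^{-1})&\text{if }\E|X|^4<\infty,\\
O(m^{-2})&\text{if $X$ is real, }\E X^3=0\text{ and }\E X^6<\infty .
\end{cases}
\end{equation}

\subsection{Coupling one level at a time}

\begin{lemma}\label{lem_seq}
Let $F=(F_1,\dots,F_L)$ be square integrable, with a smooth positive conditional density given $\Theta$. Let $\rho^{(l)}$ be the relative score of $(F_1,\dots,F_l)$ given $\Theta$, and let $\mathcal I_l=\E|\rho^{(l)}_l|^2$ be the second moment of its last block. Then $\KL(F\mid\Theta)\le\frac12\sum_l\mathcal I_l$. Moreover, there is a standard Gaussian vector $(Z_1,\dots,Z_L)$, independent of $\Theta$, with $\E|F_l-Z_l|^2\le\mathcal I_l$ for every $l$.
\end{lemma}

\begin{proof}
The block $\rho_l^{(l)}$ is the relative score of $F_l$ given $(\Theta,F_1,\dots,F_{l-1})$. The first claim follows from the chain rule and~\eqref{eq_tal}.

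For the second, let $Z_l$ be the image of $F_l$ under the optimal map from this conditional law to the standard Gaussian law. Then $Z_l$ is independent of $(\Theta,F_1,\dots,F_{l-1})$, and therefore of $(\Theta,Z_1,\dots,Z_{l-1})$. The bound on $\E|F_l-Z_l|^2$ is again~\eqref{eq_tal}.
\end{proof}

\end{document}
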